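# Linear Probing and Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knuth expressed the distribution of total displacement in linear probing in terms of connected graphs, and he obtained its moments from Wright's enumeration of sparse connected graphs. We prove his results by counting graphs that have no cut vertex. For a table of $m$ cells, the generating function is the $m$th power of a single series. The mean then comes from counting cycles, and the second moment needs only one more shape, two vertices joined by three paths.

Items $1,\ldots,n$ are inserted, in that order, into a circular table with cells $0,\ldots,m-1$, where $m>n$. Item $k$ has an address $h_k$, and *linear probing* puts it into the first vacant cell $q_k$ among $h_k,h_k+1,\ldots$ (modulo $m$). All $m^n$ sequences $h=h_1\ldots h_n$ are equally likely. The cost of the table is measured by its *total displacement* $d=\sum_k\bigl((q_k-h_k)\bmod m\bigr)$, since finding every item once takes $n+d$ probes.

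Knuth [8] determined the distribution of $d$, gave a formula from which every moment can be extracted, and evaluated the first two moments. His proof solves a nonlinear recurrence, quotes Wright's generating functions for sparse connected graphs, and applies Lagrange inversion. This note replaces those three steps by the identity
$$\sum_h(1+w)^d=n!\,[t^n]\,e^{mB(w,t)},$$
where $B$ enumerates the connected graphs without a cut vertex. The identity follows from one correspondence between tables and graphs, used twice.

Knuth's distribution appears below as (2.3) and (2.4), his first two moments as (5.3) and (5.5), and his general moment formula as (5.7). We assume only the product and exponential formulas for labeled structures, and the fact that the blocks of a connected graph form a tree.

## 1. Generating functions

As in [8], a sequence $h$ is *confined* if it leaves cell 0 empty. We write $D_{mn}(x)$ for the sum of $x^d$ over all sequences, and $F_{mn}(x)$ for the sum over confined ones.

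Suppose a weight $\varphi(h)$, such as $x^d$, is unchanged when the table is rotated. Add it up over all pairs $(h,j)$ for which $h$ leaves cell $j$ empty. Each $h$ occurs $m-n$ times, and each $j$ contributes as much as $j=0$. Hence
$$(m-n)\sum_{\text{all }h}\varphi(h)=m\sum_{\text{confined }h}\varphi(h).\tag{1.1}$$

Now straighten the table into an unbounded row of cells $0,1,2,\ldots\,$. The confined sequences are exactly the sequences of positive addresses that put all items below cell $m$. In such a row, cell $j$ is probed by the items with $h_k\le j\le q_k$, and the smallest of them arrives first. So the table can be filled from left to right:

> **(R)** Cell $j$ receives the smallest unplaced item $k$ with $h_k\le j$. If there is no such item, it stays empty.

## 2. Connected graphs

Take $m$ vertices, namely the $n$ items and $m-n$ *roots* $\rho_1,\ldots,\rho_{m-n}$. Call a simple graph on these vertices *anchored* if each component contains exactly one root. List the vertices of an anchored graph as $v_0,\ldots,v_{m-1}$ by the following search:

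> **(S)** Vertex $v_j$ is the smallest unlisted item adjacent to one of $v_0,\ldots,v_{j-1}$. If there is no such item, it is the first unlisted root.

Every listed vertex is connected to a listed root, so no unlisted root is adjacent to a listed vertex. When no item qualifies, the listed vertices therefore form whole components, and the remaining components supply a root. In the finished list every item has an earlier neighbor, and no root has one.

Define $h_k$ by letting $v_{h_k-1}$ be the earliest neighbor of item $k$. Then $k$ is adjacent to one of $v_0,\ldots,v_{j-1}$ if and only if $h_k\le j$, so (S) is the same rule as (R). Thus $h$ is confined, and *the list is the hash table of $h$*, with the roots written in order into the empty cells.

Which graphs lead to a given confined $h$? The list is determined by $h$, so we need only name the earlier neighbors of each vertex. A root has none, and those of item $k$ must be
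$$v_{h_k-1}\quad\text{and some subset of}\quad\{v_{h_k},\ldots,v_{q_k-1}\}.\tag{2.1}$$
Conversely, any choice of these subsets gives an anchored graph. Each item reaches a root by passing to earlier neighbors. Two roots are never connected, because cells $h_k,\ldots,q_k$ all hold items, so that every edge stays within a stretch consisting of one root and the items that immediately follow it. By (R) and induction on $j$, searching this graph reproduces the given list, and hence $h$.

There are $\sum_k(q_k-h_k)=d$ optional edges in (2.1), besides $n$ compulsory ones. Writing $e(G)$ for the number of edges of $G$, we conclude that
$$F_{mn}(1+w)=\sum_{G\text{ anchored}}w^{e(G)-n}.\tag{2.2}$$

Put $F_n=F_{n+1,n}$ and $F(x,z)=\sum_{n\ge0}F_n(x)z^n/n!$. By (2.2), $w^nF_n(1+w)$ counts the connected graphs on $n+1$ labeled vertices according to their edges. Splitting an anchored graph into components, and using (1.1), gives
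$$\frac{m-n}{m}\,D_{mn}(x)=F_{mn}(x)=n!\,[z^n]\,F(x,z)^{m-n}.\tag{2.3}$$
Splitting an arbitrary graph into components gives
$$\sum_{n\ge1}w^{n-1}F_{n-1}(1+w)\frac{z^n}{n!}=\ln\sum_{n\ge0}(1+w)^{n(n-1)/2}\frac{z^n}{n!}.\tag{2.4}$$

The anchored graphs with exactly $n$ edges are the anchored forests, and they arise when all the subsets in (2.1) are empty. So we have also proved:

> **(F)** Anchored forests correspond one-to-one to confined sequences. The children of $v_{j-1}$ are the items with address $j$.

Subscripts can be read modulo $m$ here, since $v_{m-1}$ has no children and no item has address 0.

## 3. Blocks

A *block* is a connected graph with at least two vertices and no cut vertex; a single edge qualifies. Let $b_n$ be the sum of $w^{e(H)-n}$ over all blocks $H$ on $\{0,1,\ldots,n\}$, and define
$$B(w,t)=\sum_{n\ge1}b_n\frac{t^n}{n!},\qquad e^{B(w,t)}=\sum_{a\ge0}s_a\frac{t^a}{a!}.\tag{3.1}$$
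Thus $s_a$ is the sum of $\prod_S b_{|S|}$ over all partitions of an $a$-element set into nonempty parts $S$.

The maximal blocks of a connected graph partition its edges, and the incidence graph between the vertices and these blocks is a tree [2, §3.1]. Conversely, blocks fitted together in the pattern of a tree are the maximal blocks of their union, because every cycle lies within one of them.

In an anchored graph, hang each of these trees from its root. Every block then has one vertex above it, called its *base*, and every item is a nonbase vertex of exactly one block. Making each item a child of the base of that block produces an anchored forest. Hence an anchored graph is specified, in exactly one way, by choosing

- an anchored forest;
- a partition of the children of each vertex $v$ into nonempty parts $S$;
- a block $H$ on each set $S\cup\{v\}$.

The parts $S$ contain each item once, so $e(G)-n$ is the sum of the numbers $e(H)-|S|$. A vertex with $a$ children therefore contributes a factor $s_a$ to (2.2).

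Now use (F) to turn the forest back into a hash sequence. If $a_j$ denotes the number of items with address $j$, we get
$$\sum_{\text{confined }h}(1+w)^d=\sum_{\text{confined }h}s_{a_0}s_{a_1}\cdots s_{a_{m-1}}.$$
Both summands are invariant under rotation, so (1.1) lets us drop the word "confined" on both sides. The right side then runs over all ways of distributing $n$ labeled items among $m$ cells, and the product formula yields
$$D_{mn}(1+w)=n!\,[t^n]\,e^{mB(w,t)},\qquad 0\le n<m.\tag{3.2}$$

For example, $b_1=1$, $b_2=w$, and $b_3=3w+6w^2+w^3$, so that $D_{m3}(1+w)=m^3+3m^2w+m(3w+6w^2+w^3)$.

## 4. Sparse blocks

Write $B(w,t)=\sum_{k\ge0}w^kB_k(t)$, and put $y=1/(1-t)$. The series $B_k$ counts blocks with $k-1$ more edges than vertices. Since $t$ does not count vertex 0, it is the derivative of the usual exponential generating function for such blocks.

The only block that is a tree is a single edge. In any other block all degrees are at least 2, and
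$$\sum_v(\deg v-2)=2k-2.\tag{4.1}$$
For $k=1$ the block is therefore a cycle, and there are $n!/2$ cycles on $n+1\ge3$ labeled vertices. Thus
$$B_0=t,\qquad B_1=\tfrac12t^2y.\tag{4.2}$$

For $k\ge2$ the block has $\nu\le2k-2$ vertices of degree at least 3. They are joined by $\nu+k-1$ paths whose inner vertices have degree 2. No path returns to its starting point, since that point would be a cut vertex; in particular $\nu\ge2$. The inner vertices of a path form a sequence, and nonempty sequences have generating function $ty$. Among $\mu$ paths with the same two ends, at most one can lack inner vertices. Such a bundle of paths therefore has generating function
$$p_\mu=\frac{(ty)^\mu}{\mu!}+\frac{(ty)^{\mu-1}}{(\mu-1)!}\quad(\mu\ge1),\qquad p_0=1.$$

When $k=2$, the only possibility is two vertices joined by three paths. Using $y'=y^2$ and $ty=y-1$, we find
$$B_2=\Bigl(\frac{t^2}{2}\,p_3\Bigr)'=\Bigl(\frac{t^5y^3}{12}+\frac{t^4y^2}{4}\Bigr)'=\frac{t^3}{12}\,(3y^4+5y^3+4y^2).\tag{4.3}$$
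For any $k\ge2$ we have, in the same way,
$$B_k=\Bigl(\sum_M\frac{t^\nu}{\nu!}\prod_{i<j}p_{\mu_{ij}}\Bigr)'.\tag{4.4}$$
Here $M$ runs over the connected loopless multigraphs on $\{1,\ldots,\nu\}$, for $2\le\nu\le2k-2$, that have $\nu+k-1$ edges, no cut vertex, and all degrees at least 3; and $\mu_{ij}$ is the number of edges between $i$ and $j$. The sum is finite, so every $B_k$ is a polynomial in $t$ and $y$.

## 5. Application to the moments

For a power series $\phi(t)$, let
$$\langle\phi\rangle=\frac{n!}{m^n}\,[t^n]\,e^{mt}\phi(t).$$
This operation replaces $t^j$ by $n^{\underline j}/m^j$, where $n^{\underline j}=n(n-1)\cdots(n-j+1)$. The binomial series for $y^{r+1}$ shows that
$$\langle t^jy^{r+1}\rangle=\frac{n^{\underline j}}{m^j}\,Q_r(m,n-j),\qquad\text{where}\quad Q_r(m,n)=\sum_{i=0}^n\binom{r+i}{i}\frac{n^{\underline i}}{m^i}.\tag{5.1}$$
(Both sides of the first equation are zero if $j>n$.) Since $B_0=t$, dividing (3.2) by $m^n$ gives
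$$\mathrm E\binom dk=\bigl\langle\,[w^k]\exp(mwB_1+mw^2B_2+\cdots)\,\bigr\rangle.\tag{5.2}$$
By Section 4, the expression inside the angle brackets is a polynomial in $m$, $t$, and $y$. So (5.1) turns every moment into a finite combination of $Q$'s and falling powers.

The case $k=1$ is
$$\mathrm E\,d=m\langle B_1\rangle=\frac m2\langle ty-t\rangle=\frac n2\bigl(Q_0(m,n-1)-1\bigr).\tag{5.3}$$
The case $k=2$ is
$$\begin{aligned}\mathrm E\binom d2&=m\langle B_2\rangle+\frac{m^2}2\langle B_1^2\rangle\\&=\frac{n^{\underline3}}{12m^2}\bigl(3Q_3(m,n-3)+5Q_2(m,n-3)+4Q_1(m,n-3)\bigr)+\frac{n^{\underline4}}{8m^2}\,Q_1(m,n-4).\end{aligned}\tag{5.4}$$
As a check, $m=5$ and $n=4$ give $205/125$. This agrees with (2.2), because five labeled vertices carry 125 trees and 205 connected graphs with six edges.

The analysis is now complete. The rest of this section translates it into the two forms printed in [8].

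First, the coefficient of $t^n$ in $t\,(e^{mt}\phi)'$ shows that $n\langle\phi\rangle=\langle mt\phi+t\phi'\rangle$. Equivalently, $m\langle(1-t)\phi\rangle=\langle(m-n)\phi+t\phi'\rangle$. For $\phi=t^4y^3$ this reads
$$4m\langle B_1^2\rangle=\bigl\langle t^3\bigl((m-n)(y^3-y^2)+3y^4-2y^3-y^2\bigr)\bigr\rangle.$$
Substituting into the first line of (5.4), we obtain Knuth's expression
$$\mathrm E\binom d2=\frac{n^{\underline3}}{24m^2}\bigl(15Q_3(m,n-3)+(4+3m-3n)Q_2(m,n-3)+(5-3m+3n)Q_1(m,n-3)\bigr).\tag{5.5}$$

Second, his counterpart of (5.2) uses the series
$$f(w,t)=e^{-t}F(1+w,te^{-t})=\sum_{k\ge0}w^kf_k(t).$$
A rooted connected graph consists of a set of blocks at the root, with a rooted connected graph hanging from each of their other vertices. Hence $F=F(1+w,z)$ satisfies $F=e^{B(w,zF)}$, and setting $z=te^{-t}$ gives
$$\ln f-t(f-1)=\sum_{k\ge1}w^kB_k(tf).\tag{5.6}$$
At $w=0$ this says $f_0=e^{t(f_0-1)}$, whose only power series solution is $f_0=1$. The coefficient of $w^k$ then expresses $(1-t)f_k$ as a polynomial in $t$, in $f_1,\ldots,f_{k-1}$, and in $B_1,\ldots,B_k$ and their derivatives. Thus every $f_k$ is a computable polynomial in $t$ and $y$, which is what [8] takes from Wright. In particular
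$$f_1=yB_1=\tfrac12t^2y^2,\qquad f_2=y\bigl(\tfrac12f_1^2+tf_1B_1'+B_2\bigr)=\tfrac1{24}t^3(24-11t+2t^2)\,y^5,$$
in agreement with [8, (4.5)]. Finally, every power series $\Phi$ satisfies $[z^n]\,\Phi(z)=[t^n]\,e^{nt}(1-t)\Phi(te^{-t})$. It suffices to check this for $\Phi=z^j$ with $j\le n$, where it holds because $[t^i]\,e^{it}(1-t)=0$ for $i\ge1$. So (2.3) becomes
$$\frac{F_{mn}(1+w)}{n!}=[t^n]\,e^{mt}(1-t)\,f(w,t)^{m-n},\tag{5.7}$$
which is [8, (5.1)].

## 6. Related work

The rotation argument of Section 1 is the one used in [8]; for parking functions it is attributed to Pollak (see [4]). Correspondences like (F) go back to Foata and Riordan [4].

The results of Section 2 are known, and so is the method. The relation between parking and connected graphs follows from the work of Mallows and Riordan [13] and Kreweras [10]. Gessel and Wang [6] grouped graphs by the outcome of a search, leaving a set of optional edges. Gessel and Sagan [5], Spencer [14], and Kostić and Yan [9] developed searches that lead to parking statistics. The smallest-vertex rule in (S) is among those studied in [1] and [9], and Kenyon and Yin [7] treat several prescribed roots. That rule is convenient here because it visits the vertices in the order in which linear probing stores them.

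Counting connected graphs by their blocks, and the equation $F=e^{B(w,zF)}$, come from the work of Mayer and Husimi on imperfect gases; Leroux [12] gives an account. One could also deduce (3.2) from that equation and (2.3) by Lagrange inversion. The reduction to finitely many multigraphs in Section 4 is due to Wright [15, 16], who enumerated sparse blocks as well as sparse connected graphs. The contribution of this note is the identity (3.2), its proof by a second use of the correspondence, and the resulting derivation of the moments. I have not found (3.2) in the literature on hashing or parking.

The second moment was first found by Viola and Poblete, as reported in [8]. Flajolet, Poblete, and Viola [3] obtain the moments without graphs. They differentiate a functional equation for $F$, solve a linear differential equation at each order in terms of the tree function, and extract coefficients by Lagrange inversion. Kung and Yan [11] give exact moment formulas for the sum of a parking function, and Yao and Zeilberger [17] find such formulas by computer algebra from a recurrence. Zwick [18] has recently given a short direct proof of a recurrence for $\mathrm E\,d$. His argument is the more elementary one if only the mean (5.3) is wanted.

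## 7. Closing remarks

Blocks shorten the calculation because most of the work in counting sparse connected graphs concerns the way their pieces are attached. Trees grow from every vertex, and two cycles may share a vertex or be joined by a path. In (3.2) all the bridges are absorbed by the factor $e^{mt}$, and all the ways of attaching two cycles by the term $\frac12m^2B_1^2$. The second moment (5.4) is thus reached without solving any recurrence, differential equation, or implicit equation. Its only real computation is the derivative in (4.3).

Knuth's paper was prompted by an exercise of Sedgewick and Flajolet, which asks for a generating function with the table size held fixed. He observes in [8, §7] that his analysis does not supply it. Since $F_{mn}=(1-n/m)D_{mn}$, equation (3.2) gives
$$\sum_{n=0}^{m-1}F_{mn}(1+w)\frac{t^n}{n!}\equiv\Bigl(1-t\,\frac{\partial B}{\partial t}\Bigr)e^{mB(w,t)}\pmod{t^m}.$$
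We claim no closed form for $B$ itself, but it does not depend on $m$, and its coefficient of each power of $w$ is the rational function given in Section 4.

## References

[1] Denis Chebikin and Pavlo Pylyavskyy, "A family of bijections between $G$-parking functions and spanning trees," *Journal of Combinatorial Theory* (A) **110** (2005), 31–41.

[2] Reinhard Diestel, *Graph Theory*, fifth edition (Berlin: Springer, 2017).

[3] Philippe Flajolet, Patricio Poblete, and Alfredo Viola, "On the analysis of linear probing hashing," *Algorithmica* **22** (1998), 490–515.

[4] Dominique Foata and John Riordan, "Mappings of acyclic and parking functions," *Aequationes Mathematicae* **10** (1974), 10–22.

[5] Ira M. Gessel and Bruce E. Sagan, "The Tutte polynomial of a graph, depth-first search, and simplicial complex partitions," *Electronic Journal of Combinatorics* **3**(2) (1996), R9.

[6] Ira Gessel and Da-Lun Wang, "Depth-first search as a combinatorial correspondence," *Journal of Combinatorial Theory* (A) **26** (1979), 308–313.

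[7] Richard Kenyon and Mei Yin, "Parking functions: From combinatorics to probability," arXiv:2103.17180 (2021).

[8] Donald E. Knuth, "Linear probing and graphs," *Algorithmica* **22** (1998), 561–568; arXiv:cs/9801103.

[9] Dimitrije Kostić and Catherine H. Yan, "Multiparking functions, graph searching, and the Tutte polynomial," arXiv:math/0607602 (2006).

[10] G. Kreweras, "Une famille de polynômes ayant plusieurs propriétés énumératives," *Periodica Mathematica Hungarica* **11** (1980), 309–320.

[11] Joseph P. S. Kung and Catherine Yan, "Exact formulas for moments of sums of classical parking functions," *Advances in Applied Mathematics* **31** (2003), 215–241.

[12] Pierre Leroux, "Enumerative problems inspired by Mayer's theory of cluster integrals," *Electronic Journal of Combinatorics* **11** (2004), R32.

[13] C. L. Mallows and John Riordan, "The inversion enumerator for labeled trees," *Bulletin of the American Mathematical Society* **74** (1968), 92–94.

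[14] Joel Spencer, "Enumerating graphs and Brownian motion," *Communications on Pure and Applied Mathematics* **50** (1997), 291–294.

[15] E. M. Wright, "The number of connected sparsely edged graphs," *Journal of Graph Theory* **1** (1977), 317–330.

[16] E. M. Wright, "The number of connected sparsely edged graphs. II. Smooth graphs and blocks," *Journal of Graph Theory* **2** (1978), 299–305.

[17] Yukun Yao and Doron Zeilberger, "An experimental mathematics approach to the area statistic of parking functions," arXiv:1806.02680 (2018).

[18] Uri Zwick, "Simple analyses of linear probing hashing with full and limited randomness," arXiv:2612.18996 (2026).
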